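\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ovl}[1]{\overline{#1}}

\begin{document}

\title{Covering Dimension of Maximal Equivariant Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a locally compact group $G$, each Tychonoff $G$-space $X$ has a maximal
equivariant compactification $\beta_GX$. We prove that $\dim\beta_GX=\dim X$
holds for all $X$ if and only if $G$ is locally connected. In particular, the
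equality holds for every action of every Lie group. For compact Lie groups, this
answers a question from Megrelishvili's list in \emph{Open Problems in Topology
II}. As an application, we obtain universal compact $G$-spaces of given dimension
and weight. For instance, each flow on an $n$-dimensional separable metrizable
space extends to a flow on an $n$-dimensional metrizable compactification.
\end{abstract}

\tableofcontents

\section{Introduction}
Equivariant compactifications allow one to study a transformation group by means
of compact spaces. If a locally compact group $G$ acts on a Tychonoff space $X$,
there is a largest compactification $\beta_GX$ to which the action extends
continuously \cite{dV}. For discrete $G$, this is the Stone--\v{C}ech
compactification $\beta X$, which has the same covering dimension as $X$. The
problem list \cite{M07} asks whether $\beta_G$ also preserves the dimension if $G$
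is a compact Lie group. For this question, and for its analogue for other groups,
there are three difficulties:
\begin{itemize}
\item
Orbits can collapse at infinity. Let the circle group act on a disjoint union of
circles, on the $m$-th one through $z\mapsto z^m$. This space has no fixed points,
but each point of the remainder is fixed. In infinite dimensions, even a free
circle action can have fixed points in $\beta_GX$ \cite{Chi}. Thus, parts of
$\beta_GX$ resemble quotients of $X$ rather than $X$ itself.
\item
Orbit maps can raise the dimension \cite{Kol}. This led Megrelishvili to a
zero-dimensional compact group $G$ and a $G$-space with $\dim X=1$ and
$\dim\beta_GX\geq2$, see \cite{M07}. For compact Lie groups, however, one has
$\dim X/G\leq\dim X$ by results of Palais and Megrelishvili
\cite{Pal}, \cite[Theorem 4.39]{M26}.
\item
For non-compact groups, already for $G=\RR$, the orbit space need not be
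Hausdorff, and the slice theorem is not available. The closest result known to us
is the recent equality $\dim\beta_GG=\dim G$ for the translation action of a
locally compact group \cite[Theorem 4.47]{M26}, which had been asked for in
\cite{M22}.\footnote{For compactifications of other special actions, see
\cite{Ant,CK}.}
\end{itemize}
In this paper, we determine all locally compact groups for which $\beta_G$
preserves the dimension. Theorem \ref{th:main} states that
\[
\dim\beta_GX=\dim X\ \text{ for each Tychonoff $G$-space } X
\qquad\Longleftrightarrow\qquad G\text{ is locally connected.}
\]
The main step concerns Lie groups. We show that, for finite-dimensional $X$, the
identity component of each stabilizer in $\beta_GX$ is approximated by stabilizers
of points in $X$. This is a Lie group counterpart of van Douwen's theorem on
fixed-point free homeomorphisms \cite{vD}. It allows us to embed the collapsed
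parts of $\beta_GX$ into Stone--\v{C}ech compactifications of local orbit spaces,
which exist even if $X/G$ is not Hausdorff. For the converse, we construct a
counterexample for every infinite profinite group.

\medskip\noindent
The material is arranged in the following way:
\begin{itemize}
\item
Section \ref{sec:prel} fixes the notation and states the known results that we use.
\item
In Section \ref{sec:lie}, we prove $\dim\beta_GX\leq\dim X$ for connected Lie groups.
\item
In Section \ref{sec:lc}, we pass to locally connected groups, construct the
counterexamples, and deduce the main theorem and the existence of universal spaces.
\end{itemize}
Two technical proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prel}
\subsection{Notations}
Spaces are Tychonoff, maps between them are continuous, and groups are locally
compact Hausdorff. A \textbf{$G$-space} is a space with a continuous left action of
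$G$. We write $G^0$ for the identity component and $G_x$ for the stabilizer of $x$.
If $K\subseteq G$ is compact, then $KA$ is closed for each closed set $A$, and
$\{KA_i\}_i$ is locally finite for each locally finite family $\{A_i\}_i$.

Let $C_G(X)$ be the $C^*$-algebra of all bounded continuous functions $f$ on $X$ with
\[
\textstyle\sup_{x\in X}|f(gx)-f(x)|\to0\qquad\text{for}\qquad g\to e,
\]
and let $\beta_GX$ be its spectrum. The action extends to a continuous action on
$\beta_GX$, see \cite{dV} or \cite[Subsection 3.1]{Han}. By \cite{dV}, $X$ is a
dense subspace of $\beta_GX$, and each $G$-map from $X$ to a compact $G$-space
extends to $\beta_GX$. Directly from the definition,
\begin{equation}\label{eq:change}
\beta_GX=\beta_{G'}X\qquad\text{and}\qquad\beta_GX=\beta_{G/N}X
\end{equation}
if $G'$ is an open subgroup, and if $N$ is a closed normal subgroup that acts
trivially. For $A\subseteq X$, the symbol $\ovl A$ always denotes the closure in
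$\beta_GX$.

\subsection{Covering dimension}
We write $\dim X\leq n$ if each finite cozero cover of $X$ has a finite cozero
refinement of multiplicity at most $n+1$. Then $\dim X=\dim\beta X$, and for normal
spaces this is the usual covering dimension. Where no other source is named, the
following facts can be found in \cite{Eng2,Cha}.
\begin{itemize}
\item[(D1)]
For metrizable spaces, $\dim$ is monotone on subspaces. A metrizable space has
dimension $\leq n$ if it is covered by open sets, or by countably many
$F_\sigma$-sets, of dimension $\leq n$. A separable metrizable space of dimension
$\leq n$, where $n\geq 0$, has an $F_\sigma$-subset of dimension $\leq n-1$ whose
complement has dimension $\leq0$.
\item[(D2)]
For compact spaces, $\dim$ is monotone on closed subspaces, and a finite union of
closed sets of dimension $\leq n$ has dimension $\leq n$. If a closed set $A$, and
all closed sets disjoint from $A$, have dimension $\leq n$, so has the whole space
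(Dowker). In a compact space of dimension $\leq1$, each map from a closed subset to
the circle extends to the whole space.
\item[(D3)]
The limit of an inverse sequence of compact spaces, or of metrizable spaces, of
dimension $\leq n$ has dimension $\leq n$.
\item[(D4)]
If $\dim X\leq n$, each map from $X$ to a metrizable space of weight $\leq\kappa$
factors through a surjection onto a metrizable space of dimension $\leq n$ and
weight $\leq\kappa$ (Pasynkov). For compact $X$, the same holds with ``compact'' in
place of ``metrizable'' (Marde\v{s}i\'c). Here, $\kappa$ is infinite.
\item[(D5)]
$\dim([0,1]^k\times X)=k+\dim X$ if $X\neq\emptyset$ is compact or metrizable
\cite{Mor}.
\item[(D6)]
A metric space has dimension $\leq n$ if it has a sequence of open covers of
multiplicity $\leq n+1$, each refining the previous one, whose meshes tend to zero
(Vop\v{e}nka).
\item[(D7)]
$\dim X/G\leq\dim X$ if $G$ is a compact Lie group \cite[Theorem 4.39]{M26}.
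\end{itemize}

\subsection{Connected groups}\label{sub:groups}
Let $G$ be connected, and let $\Nn$ be the set of compact normal subgroups $N$ for
which $G/N$ is a Lie group. Then $\Nn$ is a filter base converging to $e$ \cite{MZ}.
One-parameter subgroups of $G/N$ lift to $G$ \cite{HM}, so that $G\to G/N$ has local
sections. Consequently,
\begin{equation}\label{eq:lc}
G\text{ is locally connected}\qquad\Longleftrightarrow\qquad
N/N^0\text{ is finite for all }N\in\Nn.
\end{equation}
Indeed, $G$ has an open subset homeomorphic to $\RR^k\times N$, which gives the
implication from left to right. If $N/N^0$ is finite, then $N^0\in\Nn$. If this holds
for all $N$, the preimages of connected open identity neighbourhoods in the groups
$G/N^0$ form a base of connected neighbourhoods of $e$.

The first lemma is a version of the equivariant factorization theorems in
\cite[Chapter 4]{M26}.

\begin{lemma}\label{lem:factor}
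Let $G$ be connected, $X$ a $G$-space with $\dim X\leq n$, and $f\colon X\to\RR^m$ a
map. Then $f$ factors through a surjective $G$-map onto a metrizable $G$-space $X'$
with $\dim X'\leq n$. If $G$ is a Lie group, $X'$ can be chosen separable.
\end{lemma}
\begin{proof}
For a metrizable space $M$, the space $C(G,M)$ with the compact-open topology is
metrizable, as $G$ is $\sigma$-compact. It is a $G$-space under right translations,
and it is separable if $M$ is separable and $G$ is a Lie group.

By (D4), factor $f$ through $f_1\colon X\to M_1$ with $\dim M_1\leq n$. Given
$f_j\colon X\to M_j$, define the $G$-map $\hat f_j\colon X\to C(G,M_j)$ by
$\hat f_j(x)(g)=f_j(gx)$, and factor it by (D4) through $f_{j+1}\colon X\to M_{j+1}$
with $\dim M_{j+1}\leq n$. Let $X'$ be the image of the $G$-map $(\hat f_j)_j$.
Since $f_j$ factors through $\hat f_j$, and $\hat f_j$ through $f_{j+1}$, the space
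$X'$ is homeomorphic to the image of $(f_j)_j$ in $\varprojlim M_j$. Now apply (D3)
and (D1).
\end{proof}

The dimension is not monotone on arbitrary subspaces of compact spaces. Hence, the
lower bound also needs a proof, which is given in Appendix \ref{app:lower}.

\begin{lemma}\label{lem:lower}
If $G$ is connected, then $\dim X\leq\dim\beta_GX$ for each $G$-space $X$.
\end{lemma}

\section{Actions of Lie Groups}\label{sec:lie}
Throughout this section, $G$ is a connected Lie group with Lie algebra $\mg$, and
$\mg_y$ is the Lie algebra of $G_y$. Let $|g|$ be the distance from $e$ to $g$ in a
right invariant Riemannian metric, so that $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$. We
define the compact balls $B_r:=\{|g|\leq r\}$ and the open balls
$B_r^\circ:=\{|g|<r\}$. On each $G$-space, we have the metric
\[
\rho(x,x'):=\min\{|g|\,:\,gx=x'\},
\]
with value $\infty$ for points in different orbits. A set is
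\textbf{$R$-separated} if its distinct points have $\rho$-distance at least $R$.
Topological notions never refer to $\rho$. By continuity of conjugation,
\begin{equation}\label{eq:conj}
x\mapsto hx\quad\text{is uniformly continuous for $\rho$, for each fixed }h\in G.
\end{equation}
For a bounded continuous function $f$, and a smooth compactly supported probability
density $\psi$ with respect to a right Haar measure, we let
$(\psi*f)(x):=\int\psi(h)f(hx)\,\mathrm{d}h$. This function is continuous, and
\begin{equation}\label{eq:conv}
\textstyle(\psi*f)(gx)=\int\psi(hg^{-1})f(hx)\,\mathrm{d}h .
\end{equation}
\emph{Up to and including Lemma \ref{lem:local}, $X$ is a separable metrizable
$G$-space with $n:=\dim X<\infty$.}

\begin{lemma}\label{lem:sep}
Let $A_1,\dots,A_m\subseteq X$ be closed. If $\bigcap_iB_\delta A_i=\emptyset$ for some
$\delta>0$, then $\bigcap_i\ovl{A_i}=\emptyset$.
\end{lemma}
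\begin{proof}
This is essentially contained in \cite{M22}. Take a partition of unity
$f_1,\dots,f_m$ with $f_i=0$ on $B_\delta A_i$, and let $\psi$ be supported in
$B_\delta$. The functions $\psi*f_i$ belong to $C_G(X)$ by \eqref{eq:conv}, they sum
to $1$, and $\psi*f_i$ vanishes on $A_i$.
\end{proof}

\subsection{Boxes and transversals}
For a $G$-space $Y$, let $Y_k:=\{y\in Y:\dim G/G_y=k\}$.

\begin{definition}\label{def:box}
A \textbf{box} of rank $k$ in $Y$ is a pair $(D,S)$, where $D$ is an open ball around
$0$ in a $k$-dimensional subspace of $\mg$ and $S\subseteq Y$ is locally closed, such
that:
\begin{itemize}
\item[(a)]
The map $D\times S\to Y$, $(v,s)\mapsto\exp(v)s$, is a homeomorphism onto an open
set. We denote its inverse by $(\tau,p)$.
\item[(b)]
There is $r>0$ with $B_r\subseteq\exp(D)\exp(\mg_s)$ for all $s\in S\cap Y_k$.
\end{itemize}
The set $T=S\cap Y_k$ is then called a \textbf{transversal} of $Y_k$.
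\end{definition}

\begin{lemma}\label{lem:box}
Each point of $Y_k$ lies in a transversal of $Y_k$.
\end{lemma}

This adapts Whitney's construction of cross-sections \cite{Whi}, and is proved in
Appendix \ref{app:box}. By (a), all orbits that meet $S$ have dimension $\geq k$.
Hence, the orbit dimension is lower semicontinuous, and $Y_k$ and its transversals
are locally closed. From (a) and (b), we obtain
\begin{equation}\label{eq:single}
B_rs\cap S=\{s\}\qquad\forall\:s\in S\cap Y_k.
\end{equation}
Moreover, if $Z\subseteq Y_k$ is invariant and $T$ is a transversal, (a) shows that
\begin{equation}\label{eq:open}
VC\text{ is open in }Z,\quad\text{whenever $V\subseteq G$ is open and $C$ is open in }T\cap Z.
\end{equation}

\begin{lemma}\label{lem:trans}\leavevmode
\begin{enumerate}
\item
Each non-empty transversal of $X_k$ has dimension $\leq n-k$.
\item
For each $R>0$, each transversal of $X_k$ is a countable union of $R$-separated
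closed subsets of $X$.
\item
$X_k$ is a finite union of invariant sets $Z$ such that $\dim(T\cap Z)\leq0$ for all
transversals $T$ of $X_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) This follows from (a), (D1) and (D5).

\smallskip\noindent
2) For each member $W$ of a countable base of the transversal $T$, consider the
$R$-separated set
\[
T_W:=\{t\in W\,:\,B_R^\circ t\cap W=\{t\}\}.
\]
It is closed in $W$, hence an $F_\sigma$-set in $X$. Indeed, let $t\in W$ and
$gt\in W\setminus\{t\}$ with $|g|<R$. For $t'\in W$ close to $t$, the point
$p(gt')=\exp(-\tau(gt'))gt'$ then lies in $B^\circ_Rt'\cap W$ and differs from $t'$.

Suppose that $t\in T$ lies in no $T_W$. Then there are $g_i\in B_R$ with
$g_it\in T\setminus\{t\}$ and $g_it\to t$. We can assume $g_i\to g$, so that $gt=t$.
For large $i$, we get $g_it=g_ig^{-1}t\in B_rt$, which contradicts \eqref{eq:single}.

\smallskip\noindent
3) Let $Z\subseteq X_k$ be invariant, $P$ an $F_\sigma$-subset of $Z$ contained in some
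transversal, and $T$ any transversal. We claim that
\begin{equation}\label{eq:hol}
T\cap GP\ \text{ is an $F_\sigma$-set in $Z$ of dimension }\leq\dim P.
\end{equation}
Fix a positive integer $R$. By Part 2), we can write $P=\bigcup_iP_i$ and
$T\cap Z=\bigcup_jP_j'$ with $3R$-separated sets that are closed in $Z$. The relation
$\rho\leq R$ is a bijection between the closed sets $P_i\cap B_RP_j'$ and
$P_j'\cap B_RP_i$. It is a homeomorphism, since multiplication by $B_R$ preserves
closed sets. The sets $P'_j\cap B_RP_i$, for all $R,i,j$, have union $T\cap GP$, so
that (D1) gives \eqref{eq:hol}.

Now assume $\dim(T\cap Z)\leq d$ for all $T$, with $d\geq1$. By \eqref{eq:open} and the
Lindel\"of property, countably many transversals $T_i$ meet all orbits in $X_k$. By
(D1), choose $F_\sigma$-sets $Q_i\subseteq T_i\cap Z$ of dimension $\leq d-1$ whose
complements in $T_i\cap Z$ have dimension $\leq0$. Let $Z':=\bigcup_iGQ_i$ and
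$Z'':=Z\setminus Z'$. By \eqref{eq:hol}, we have $\dim(T\cap Z')\leq d-1$ for all $T$.
Applying \eqref{eq:hol} to $Z''$ and the sets $T_i\cap Z''$, we get
$\dim(T\cap Z'')\leq0$ for all $T$. The statement follows by induction on $d$,
starting from $Z=X_k$ and Part 1).
\end{proof}

\subsection{Stabilizers at infinity}
The next lemma is a greedy selection along transversals. Selections of this kind
underlie the long thin covers in \cite{BLR,KR,EFR}.

\begin{lemma}\label{lem:marker}
Let $Z$ be as in Lemma \ref{lem:trans}.3, $K\subseteq G$ compact, and $\delta>0$. Let $F$
be closed in $Z$, with $x\notin Kx$ for all $x\in F$. Then there is a closed subset $C$
of $Z$ with
\[
C\cap KC=\emptyset\qquad\text{and}\qquad
F\subseteq B_{2\delta}\,(\{e\}\cup K\cup K^{-1})\,C.
\]
\end{lemma}
\begin{proof}
We work in the $G$-space $Z$, and let $E:=K\cup K^{-1}$ and $V:=B^\circ_\delta$. The traces
of transversals on $Z$ are locally closed and at most zero-dimensional. Hence, each
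$x\in F$ lies in a closed set $T_x$ which is open in such a trace and satisfies
$T_x\cap ET_x=\emptyset$. The sets $VT_x$ are open by \eqref{eq:open}. Thus, there are a
sequence $T_1,T_2,\dots$ of sets of the form $T_x$, a locally finite family of open
sets $O_j\subseteq VT_j$, and closed sets $F_j\subseteq O_j$ that cover $F$.

Writing $C_{<j}:=\bigcup_{i<j}C_i$, we inductively choose clopen subsets $C_j$ of $T_j$ with
\[
(T_j\cap B_\delta F_j)\setminus VEC_{<j}\ \subseteq\ C_j\ \subseteq\
(T_j\cap B_\delta O_j)\setminus EC_{<j}.
\]
This is possible because $\dim T_j\leq0$, the left set is closed by \eqref{eq:open},
and the right set contains it and is open in $T_j$.

The union $C:=\bigcup_jC_j$ is closed, as $\{B_\delta O_j\}_j$ is locally finite. We have
$C\cap EC=\emptyset$, since $E$ is symmetric and $C_j$ misses both $EC_j$ and $EC_{<j}$.
Finally, each $x\in F_j$ lies in $Vt$ for some $t\in T_j$. Then $t\in B_\delta F_j$, hence
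$t\in C\cup VEC$.
\end{proof}

\begin{proposition}\label{prop:stab}
For each $y\in\beta_GX$, there is a net $x_i\to y$ in $X$ such that
\[
\rho(hx_i,x_i)\to0\qquad\forall\:h\in(G_y)^0.
\]
\end{proposition}
\begin{proof}
Choose $c\geq1$ with $|uhu^{-1}h^{-1}|\leq c|u||h|$ for all $u,h\in B_1$, and let
$\Omega:=\{h\in G_y:|h|<1/(8c)\}$. Conjugation by an element of $\Omega$ at most doubles the
length of each element of $B_1$. Consider the closed sets
\[
X(h,\delta):=\{x\in X\,:\,\rho(hx,x)\leq\delta\}.
\]
\textbf{Step 1:} We show that $y\in\ovl{X(h,\delta)}$ for all $h\in\Omega$ and $0<\delta\leq1/4$.

Otherwise, there is a closed set $F\subseteq X$ with $y\in\ovl F$ that misses $X(h,\delta)$.
For $K:=B_\delta h$, this means $x\notin Kx$ for all $x\in F$. Since
$K^{-1}\subseteq B_{2\delta}h^{-1}$, we have
\[
B_{2\delta}\,(\{e\}\cup K\cup K^{-1})\ \subseteq\ L:=B_{4\delta}\,\{e,h,h^{-1}\}.
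\]
For $l=uh^j$ with $|u|\leq4\delta$ and $j\in\{0,\pm1\}$, we get
\[
l^{-1}hl=h^{-j}(u^{-1}huh^{-1})h^{j}\cdot h\ \in\ B^\circ_\delta h,
\]
because $2c\cdot4\delta\cdot|h|<\delta$. Thus, all these conjugates of $h$ lie in the interior
of $K$. By compactness, there are finitely many compact sets $L_a$ covering $L$, and
some $\eta>0$, such that
\[
L_a^{-1}K'L_a\subseteq K\quad\text{for all }a,\qquad\text{where}\quad K':=B_{2\eta}h.
\]
By Lemma \ref{lem:trans}.3, $X$ is a finite union of invariant sets $Z$ to which Lemma
\ref{lem:marker} applies. For each of them, this lemma provides a set $C$ for $F\cap Z$.
The sets $C':=L_aC$ are closed in $Z$, cover $F\cap Z$, and satisfy $C'\cap K'C'=\emptyset$.

We enlarge each non-empty $C'$ to an open subset of $X$. Let $\lambda$ be the distance to
$C'$ in a metric that induces the topology of $X$, and define
\[
U:=\{x\in X\,:\,\lambda(x)<\lambda(gx)\ \ \forall\:g\in K'\cup K'^{-1}\}.
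\]
This set is open by compactness of $K'$, and $U\cap K'U=\emptyset$ by its definition. It
contains $C'$, because $Z$ is invariant and $\lambda>0$ on $Z\setminus C'$.

These finitely many open sets cover $F$. Passing to a closed shrinking, we find a
closed set $A\subseteq X$ with $y\in\ovl A$ and $A\cap K'A=\emptyset$. Then
$B_\eta A\cap B_\eta hA=\emptyset$, so that $\ovl A\cap h\ovl A=\emptyset$ by Lemma \ref{lem:sep}.
This contradicts $hy=y$.

\medskip\noindent
\textbf{Step 2:} Let $h_1,\dots,h_m\in\Omega$, let $0<\delta\leq1/4$, and let $W$ be a neighbourhood
of $y$. Choose a closed neighbourhood $W'$ of $y$ and $\eta>0$ with $B_\eta W'\subseteq W$.
By \eqref{eq:conj}, we can also assume $B_\eta X(h_j,\delta)\subseteq X(h_j,2\delta)$ for all $j$. By
Step 1 and Lemma \ref{lem:sep}, the sets $B_\eta(W'\cap X)$ and $B_\eta X(h_j,\delta)$ have a common
point. It lies in $W\cap\bigcap_jX(h_j,2\delta)$.

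These points form a net $x_i\to y$ with $\rho(hx_i,x_i)\to0$ for all $h\in\Omega$. By
\eqref{eq:conj}, this property passes to products, and each element of $(G_y)^0$ is a
product of elements of $\Omega$.
\end{proof}

\subsection{The dimension bound}

\begin{lemma}\label{lem:local}
Let $Y:=\beta_GX$, and let $Q$ be a non-empty compact subset of a transversal of $Y_k$.
Then $\dim Q\leq n-k$.
\end{lemma}
\begin{proof}
Let $(D,S)$ be the corresponding box, $r$ as in Definition \ref{def:box}, and
$\varepsilon:=r/4$. The set
\[
S_0:=\{s\in S\,:\,B_r^\circ s\cap S\subseteq B_\varepsilon s\}
\]
is closed in $S$. Indeed, let $S_0\ni s_i\to s\in S$, and $gs\in S$ with $|g|<r$. Eventually,
$p(gs_i)$ lies in $B_r^\circ s_i\cap S\subseteq B_\varepsilon s_i$, so that its limit $gs$ lies in
$B_\varepsilon s$. Choose a compact neighbourhood $S'$ of $Q$ in $S$, and define the closed
subset $A:=S_0\cap S'\cap X$ of $X$. For $x,x'\in A$, we have
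\begin{equation}\label{eq:gap}
\rho(x,x')<r\qquad\Longrightarrow\qquad\rho(x,x')\leq\varepsilon.
\end{equation}
\textbf{Step 1:} We show that $Q\subseteq\ovl A$.

For $y\in Q$, take the net $x_i\to y$ from Proposition \ref{prop:stab}. Since $\tau(x_i)\to0$,
\eqref{eq:conj} allows us to replace $x_i$ by $p(x_i)$. Thus, we can assume $x_i\in S'\cap X$.
If $x_i$ is not eventually in $S_0$, then, after passing to a subnet, there are
$g_i\to g\in B_r$ with
\[
g_ix_i\in S\qquad\text{and}\qquad\rho(g_ix_i,x_i)>\varepsilon.
\]
Write $g=\exp(v)h$ with $v\in D$ and $h\in\exp(\mg_y)$. Then $gy=\exp(v)y$, hence
$v=\tau(gy)=\lim_i\tau(g_ix_i)=0$. Thus $g=h$, and we obtain the contradiction
$\rho(g_ix_i,x_i)\leq|g_ih^{-1}|+\rho(hx_i,x_i)\to0$.

\medskip\noindent
\textbf{Step 2:} We construct a local orbit space $M$ with $\dim M\leq n-k$.

By \eqref{eq:gap}, the condition $\rho\leq\varepsilon$ is an equivalence relation on $A$. Let
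$q\colon A\to M$ be the quotient map. The saturation of a closed set $C\subseteq A$ is
$A\cap B_\varepsilon C$. Hence, $q$ is closed with compact fibres, so that $M$ is separable
metrizable.

We have $A\subseteq\bigcup_{l\geq k}X_l$. By \eqref{eq:open} and Parts 1) and 2) of Lemma
\ref{lem:trans}, there are countably many $r$-separated closed sets $P_j\subseteq X$ with
$\dim P_j\leq n-k$, such that the closed sets $A_j:=A\cap B_\varepsilon P_j$ cover $A$. Let
$\pi_j\colon A_j\to P_j$ assign to $x$ the unique point of $P_j\cap B_\varepsilon x$. This map is
continuous and closed, as multiplication by $B_\varepsilon$ preserves closed sets. By
\eqref{eq:gap} and $3\varepsilon<r$, it has the same fibres as the closed map $q|_{A_j}$. Hence,
the closed set $q(A_j)$ is homeomorphic to $\pi_j(A_j)\subseteq P_j$, and (D1) gives
$\dim M\leq n-k$.

\medskip\noindent
\textbf{Step 3:} We embed $Q$ into $\beta M$.

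By Ta\u{\i}manov's theorem \cite[Theorem 3.2.1]{Eng1}, a map from a dense subspace to a
compact space extends continuously if preimages of disjoint closed sets have disjoint
closures. For $q\colon A\to\beta M$, two such preimages have $\rho$-distance at least $r$ by
\eqref{eq:gap}, so that their closures are disjoint by Lemma \ref{lem:sep}. Thus, $q$
extends to $\bar q\colon\ovl A\to\beta M$.

Let $y\neq y'$ be points of $Q$. By \eqref{eq:single}, they have closed neighbourhoods $W,W'$
in $Y$ with $B_\varepsilon W\cap W'=\emptyset$. Then $q(W\cap A)$ and $q(W'\cap A)$ are disjoint and closed
in $M$. Their closures in $\beta M$ are therefore disjoint, and they contain $\bar q(y)$ and
$\bar q(y')$, respectively. Hence, $\bar q|_Q$ is an embedding, and
$\dim Q\leq\dim\beta M\leq n-k$.
\end{proof}

\begin{proposition}\label{prop:lie}
If $G$ is a connected Lie group, then $\dim\beta_GX\leq\dim X$ for each $G$-space $X$.
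\end{proposition}
\begin{proof}
We can assume $n:=\dim X<\infty$. First, let $X$ be separable metrizable, and $Y:=\beta_GX$.
By Lemma \ref{lem:box}, each point of $Y_k$ has a neighbourhood in $Y_k$ homeomorphic to
$[0,1]^k\times Q$, with $Q$ as in Lemma \ref{lem:local}. By (D5) and (D2), all compact subsets
of $Y_k$ thus have dimension $\leq n$. Dowker's theorem now shows inductively that the
compact sets $Y_0\cup\dots\cup Y_k$ have dimension $\leq n$. For $k=\dim G$, this set is $Y$.

For general $X$, let $f=(f_1,\dots,f_m)$ be a partition of unity subordinate to a given
finite open cover of $\beta_GX$. By Lemma \ref{lem:factor}, $f|_X=f'\circ\pi$ for a surjective
$G$-map $\pi\colon X\to X'$, with $X'$ separable metrizable and $\dim X'\leq n$. Since $\pi$ is
surjective and equivariant, each $f'_i$ lies in $C_G(X')$. The cover of $\beta_GX'$ by the
sets $\{f_i'>0\}$ has a finite open refinement of multiplicity $\leq n+1$. Its preimage
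under the extension $\beta_GX\to\beta_GX'$ of $\pi$ refines the given cover.
\end{proof}

\section{Actions of Locally Compact Groups}\label{sec:lc}
We now show that local connectedness is exactly the condition under which the results
for Lie groups persist.

\subsection{Locally connected groups}

\begin{lemma}\label{lem:orbit}
Let $G$ be connected and locally connected, $N\in\Nn$, and $X$ a $G$-space. Then
$\dim X/N\leq\dim X$.
\end{lemma}
\begin{proof}
Let $n:=\dim X<\infty$. A finite cozero cover of $X/N$ is given by an $N$-invariant map
$X\to\RR^m$. By Lemma \ref{lem:factor}, it is the preimage of a cozero cover of $X'/N$,
with $X'$ metrizable and $\dim X'\leq n$. Hence, we can assume that $X$ is metrizable.
Then so is its perfect image $X/N$.

For $M\in\Nn$, let $d_M(x):=\dim G/MG_x$. This is the orbit dimension in the $G/M$-space
$X/M$, so that $d_M$ is invariant and lower semicontinuous. Local sections of
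$G\to G/M\to G/MG_x$ embed a cube of dimension $d_M(x)$ into $X$, hence $d_M\leq n$. Therefore,
$d:=\max_Md_M$ is lower semicontinuous, and the sets $E_k:=\{d=k\}$, $0\leq k\leq n$, are
locally closed, as are their images in $X/N$. Since $d_M$ grows when $M$ shrinks,
\eqref{eq:lc} shows that $E_k$ is covered by the relatively open invariant sets
\[
E_{k,M}:=\{x\in E_k\,:\,d_M(x)\geq k\}\qquad\text{with $M\in\Nn$ connected}.
\]
The group $M$ fixes each $x\in E_{k,M}$. Indeed, for $M'\in\Nn$ with $M'\subseteq M$, the
submersion $G/M'G_x\to G/MG_x$ has discrete fibres, as both manifolds have dimension $k$.
The connected group $M$ is mapped into one fibre, so that $M\subseteq M'G_x$. Letting $M'$
shrink to $e$, we get $M\subseteq G_x$.

Thus, $N$ acts on $E_{k,M}$ through the compact Lie group $N/(N\cap M)$, and
$\dim E_{k,M}/N\leq n$ by (D7). By (D1), we obtain first $\dim E_k/N\leq n$, and then
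$\dim X/N\leq n$.
\end{proof}

\begin{proposition}\label{prop:lc}
If $G$ is locally connected, then $\dim\beta_GX=\dim X$ for each $G$-space $X$.
\end{proposition}
\begin{proof}
Since $G^0$ is open, we can assume by \eqref{eq:change} that $G$ is connected. By Lemma
\ref{lem:lower}, it remains to show $\dim\beta_GX\leq n$ if $n:=\dim X<\infty$.

Let $f_1,\dots,f_m$ be a partition of unity subordinate to a given finite open cover of
$\beta_GX$. For $N\in\Nn$ small enough, the averages $f_i^N$ over $N$ satisfy
$\|f_i^N-f_i\|_\infty<1/(2m)$. They are pulled back from $\beta_{G/N}(X/N)$ and sum to $1$, so
that the sets $\{f_i^N>1/(2m)\}$ form an open cover of that space. By Proposition
\ref{prop:lie} and Lemma \ref{lem:orbit}, this cover has a finite open refinement of
multiplicity $\leq n+1$. Its preimage in $\beta_GX$ refines the given cover.
\end{proof}

\subsection{Profinite groups}
The following construction is a non-compact variation of Kolmogorov's example \cite{Kol}.
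Divisibility by a fixed prime is replaced by divisibility by arbitrarily large integers.
A related use of non-compactness occurs in \cite{DRS}.

\begin{proposition}\label{prop:example}
Each infinite profinite group $P$ acts on a Polish space $X$ with $\dim X=1$ and
$\dim\beta_PX\geq2$.
\end{proposition}
\begin{proof}
\textbf{Step 1: The space.}
Choose open normal subgroups $P=P_0\supseteq P_1\supseteq\dots$ whose indices tend to infinity.
Let $\TT$ be the boundary of a triangle with ordered vertices, and $\TT_m$ the torus of all
maps $P/P_m\to\TT$. Then $\TT=\TT_0\subseteq\TT_1\subseteq\dots$, and $P$ acts by permutation of the
coordinates on the telescope
\[
\textstyle\Theta:=\bigcup_{m\geq0}\TT_m\times[m,m+1].
\]
By a $P$-complex, we mean a countable locally finite simplicial complex with a simplicial
$P$-action whose vertex stabilizers are open. The standard product triangulation makes
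$\Theta$ a $P$-complex. After two barycentric subdivisions, the orbit map of a $P$-complex is
simplicial, finite-to-one, and injective on each simplex. By lifting fine subdivisions of
the orbit complex, we obtain invariant subdivisions whose closed vertex stars refine any
given open cover. For such a subdivision, an ordering of the vertices of the orbit complex
identifies the boundary of each triangle with $\TT$, compatibly with the action.

We construct $P$-complexes $L_j$ with compatible metrics $d_j\leq1$. Let $L_0$ be a triangle
with the trivial action. Given $L_j$, let $\Gamma_j$ be its $1$-skeleton and $\Sigma_j$ its set of
triangles. We obtain $L_{j+1}$ by attaching $\Sigma_j\times\Theta$, with the diagonal action, to
$\Gamma_j$, where $\{\sigma\}\times\TT\times\{0\}$ is glued to $\partial\sigma$. There are two maps which
are the identity on $\Gamma_j$:
\begin{itemize}
\item
The $P$-map $q_j\colon L_{j+1}\to L_j$ sends $\{\sigma\}\times\TT\times[0,1]$ conically onto $\sigma$, and
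the rest of $\{\sigma\}\times\Theta$ to the barycentre of $\sigma$.
\item
The retraction $r_j\colon L_{j+1}\to\Gamma_j$ sends $(\sigma,t,s)$ to $t(e)\in\TT=\partial\sigma$.
\end{itemize}
Let $\mathcal V_{j+1}$ be the cover of $L_{j+1}$ by the $r_j$-preimages of the open vertex stars
of $\Gamma_j$. It has multiplicity $\leq2$, and $q_j$ maps each of its members into a closed
vertex star of $L_j$. Choose $d_{j+1}$ such that $q_j$ is $1$-Lipschitz. Then subdivide
$L_{j+1}$ as above, so that its closed vertex stars refine $\mathcal V_{j+1}$ and have diameter
$\leq2^{-j-1}$.

Let $X:=\varprojlim(L_j,q_j)$, with projections $\pi_j$ and the metric $\sup_j2^{-j}d_j$. This is a
Polish $P$-space, and
\begin{equation}\label{eq:small}
\text{the $\pi_j$-preimage of each closed vertex star of $L_j$ has diameter }\leq2^{-j}.
\end{equation}
The inclusions $\Gamma_j\subseteq\Gamma_{j+1}$ define compatible equivariant embeddings
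$\Gamma_j\to X$, by which we regard $\Gamma_j$ as a subspace of $X$. In particular, $X$ contains the
circle $\Gamma_0$, which is fixed pointwise. The cover $\pi_{j+1}^{-1}(\mathcal V_{j+1})$ has multiplicity
$\leq2$ and mesh $\leq2^{-j}$, and it refines $\pi_j^{-1}(\mathcal V_j)$. By (D6), we get $\dim X=1$.

\medskip\noindent
\textbf{Step 2: The compactification.}
Suppose that $\dim\beta_PX\leq1$. By (D2), a homeomorphism from $\Gamma_0$ onto the unit circle
extends to a circle-valued map on $\beta_PX$. Averaging it over a small open subgroup $P'$,
we obtain a $P'$-invariant map $f\colon X\to\CC\setminus\{0\}$ with the same restriction to
$\Gamma_0$. For a $1$-cycle $z$ in some $\Gamma_j$, let $w(z)\in\ZZ$ be the winding number of $f$
along $z$. Then $w(\partial L_0)\neq0$.

We claim that, for each $\sigma\in\Sigma_j$ with $w(\partial\sigma)\neq0$, there is a triangle
$\sigma'\in\Sigma_{j+1}$ in $\{\sigma\}\times\Theta$ with $w(\partial\sigma')\neq0$. Otherwise, $w$ induces a
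homomorphism $H_1(\{\sigma\}\times\Theta)\to\ZZ$, which is invariant under the open subgroup
$P'':=P'\cap P_\sigma$. For each $m$, the cycle $\partial\sigma$ is homologous to the diagonal circle of
$\TT_m\times\{m\}$, hence to the sum of the coordinate circles of this torus. The group $P''$
permutes these circles in orbits of the common size
\[
[P''P_m:P_m]\ \geq\ [P:P_m]/[P:P''].
\]
Thus, $w(\partial\sigma)$ is divisible by arbitrarily large integers, which contradicts
$w(\partial\sigma)\neq0$.

The claim provides triangles $\sigma_j\in\Sigma_j$ with $q_j(\sigma_{j+1})\subseteq\sigma_j$ and
$w(\partial\sigma_j)\neq0$ for all $j$. By compactness, there is $x\in X$ with $\pi_j(x)\in\sigma_j$ for
all $j$. By \eqref{eq:small}, the circles $\partial\sigma_j\subseteq X$ converge to $x$. Continuity of
$f$ at $x$ now gives $w(\partial\sigma_j)=0$ for large $j$, a contradiction.
\end{proof}

\subsection{The characterization}

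\begin{theorem}\label{th:main}
For a locally compact group $G$, the following statements are equivalent:
\begin{enumerate}
\item $G$ is locally connected.
\item $\dim\beta_GX=\dim X$ for each Tychonoff $G$-space $X$.
\item $\dim\beta_GX\leq\dim X$ for each metrizable $G$-space $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:lc}, it remains to show that 3) fails if $G$ is not locally
connected. In this case, there is a closed subgroup $H$ with an infinite profinite
quotient $P$, such that $G/H$ is a manifold and $G\to G/H$ has local sections:
\begin{itemize}
\item
If $G^0$ is not open, then $G/G^0$ has an infinite compact open subgroup $P$ by van
Dantzig's theorem. Let $H$ be its preimage in $G$.
\item
If $G^0$ is open, it is not locally connected. Let $H$ be a subgroup $N\subseteq G^0$ with
infinite $P:=N/N^0$, as provided by \eqref{eq:lc}.
\end{itemize}
Let $k:=\dim G/H$, and let $s\colon[0,1]^k\to G$ be a section over a cube in $G/H$. Regard the
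space $X$ from Proposition \ref{prop:example} as an $H$-space, so that $\dim\beta_HX\geq2$ by
\eqref{eq:change}. The induced $G$-space $\tilde X:=G\times_HX$ is a locally trivial bundle with
fibre $X$ over the paracompact manifold $G/H$. Hence, it is metrizable, and $\dim\tilde X=k+1$
by (D1) and (D5).

The $H$-map $X\to\beta_G\tilde X$, $x\mapsto[e,x]$, extends to $\iota\colon\beta_HX\to\beta_G\tilde X$. Define
\[
\Psi\colon[0,1]^k\times\beta_HX\to\beta_G\tilde X,\qquad(t,y)\mapsto s(t)\,\iota(y).
\]
The one-point compactification $Y$ of the locally compact $G$-space $G\times_H\beta_HX$ is a
$G$-space, so that the inclusion $\tilde X\to Y$ extends to $\beta_G\tilde X$. The composition of this
extension with $\Psi$ is the injective map $(t,y)\mapsto[s(t),y]$. Thus, $\Psi$ is an embedding,
and $\dim\beta_G\tilde X\geq k+2>\dim\tilde X$ by (D5).
\end{proof}

The usual factorization argument, cf.\ \cite[Chapter 4]{M26}, now gives an equivariant form
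of Hurewicz's compactification theorem.

\begin{corollary}\label{cor:univ}
Let $G$ be second countable and locally connected, $n\geq0$ an integer, and $\kappa$ an infinite
cardinal. There is a compact $G$-space of dimension $\leq n$ and weight $\leq\kappa$ into which each
$G$-space of dimension $\leq n$ and weight $\leq\kappa$ embeds equivariantly. In particular, each
separable metrizable $G$-space has a metrizable equivariant compactification of the same
dimension.
\end{corollary}
\begin{proof}
Choose a compatible right invariant metric on $G$ with compact unit ball. The $1$-Lipschitz
functions $G\to[0,1]$ form a compact metrizable $G$-space $\Lambda\subseteq C(G,[0,1])$. By
\eqref{eq:flat}, each cozero set of a $G$-space is the preimage of an open set under a $G$-map
$x\mapsto[g\mapsto f^\flat(gx)]$ to $\Lambda$. Hence, each $G$-space of weight $\leq\kappa$ embeds into
$\Lambda^\kappa$.

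Let $X$ be the topological sum of all invariant subspaces of $\Lambda^\kappa$ of dimension $\leq n$.
Then $\dim\beta_GX\leq n$ by Theorem \ref{th:main}. Consider unital $C^*$-subalgebras of $C_G(X)$
of density $\leq\kappa$. By (D4), each of them is contained in one whose spectrum has dimension
$\leq n$. Since $G$ is separable, each of them is also contained in an invariant one. We
alternate these two enlargements, starting from the pullback of $C(\Lambda^\kappa)$, and take the
closure of the union. Its spectrum $U$ is a compact $G$-space of weight $\leq\kappa$, and
$\dim U\leq n$ by (D3). The map $X\to\Lambda^\kappa$ factors through $U$, so that each summand of $X$
embeds into $U$.

For the last statement, let $\kappa=\aleph_0$, and take the closure in $U$, or in $\Lambda^\kappa$ if the
dimension is infinite.
\end{proof}

\section{Conclusions}
By Theorem \ref{th:main}, the classical equality $\dim\beta X=\dim X$ extends to $\beta_G$ precisely
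for the locally connected ones among the locally compact groups. This class contains all Lie
groups, compact or not, as well as groups like the infinite-dimensional tori. No properness,
freeness or normality assumption is needed. The failure previously known for a particular
zero-dimensional compact group occurs for every locally compact group outside this class. Our
examples raise the dimension by at least one, and we have not determined how large the
difference can be for a given group.

\appendix
\section{Technical Proofs}

\subsection{The proof of Lemma \ref{lem:box}}\label{app:box}
Let $y\in Y_k$, and let $\mm$ be a linear complement of $\mg_y$ in $\mg$. The map $v\mapsto\exp(v)y$ is
injective on a small closed ball of $\mm$. Its image is compact, so that there is a bounded map
$f\colon Y\to\mm$ with $f(\exp(v)y)=v$ on this ball. Since $(v,w)\mapsto\exp(v)\exp(w)$ is a local
diffeomorphism $\mm\times\mg_y\to G$ at $0$, the map $g\mapsto f(gy)$ is smooth near $e$.

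Let $\varphi:=\psi*f$. If $\psi$ is supported close enough to $e$, the differential of
$v\mapsto\varphi(\exp(v)y)$ at $0$ is close to the identity, hence invertible. By \eqref{eq:conv},
$\varphi(gz)$ is smooth in $g$, with derivatives that are continuous in $(g,z)\in G\times Y$. The
implicit function theorem with the continuous parameter $z$ provides a ball $D_0\subseteq\mm$
around $0$, an open set $U\ni y$, and a map $\tau\colon U\to D_0$ with
\[
\varphi(\exp(-v)z)=\varphi(y)\quad\Longleftrightarrow\quad v=\tau(z)\qquad\quad\forall\:(v,z)\in D_0\times U.
\]
Choose an open ball $D\subseteq D_0$ around $0$ and an open set $W\ni y$ with $\exp(D)W\subseteq U$, and
let $S:=W\cap\varphi^{-1}(\varphi(y))$. Then $(v,s)\mapsto\exp(v)s$ maps $D\times S$ onto the open set
\[
\{z\in U\,:\,\tau(z)\in D,\ \exp(-\tau(z))z\in W\},
\]
with continuous inverse $z\mapsto(\tau(z),\exp(-\tau(z))z)$. This shows (a).

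The map $s\mapsto\mg_s$ from $Y_k$ to the Grassmannian has a closed graph and a compact target,
hence is continuous. By the inverse function theorem with parameters, there is $r>0$ with
$B_r\subseteq\exp(D)\exp(\mathfrak l)$ for all subspaces $\mathfrak l$ close to $\mg_y$. Thus, (b) holds
after shrinking $W$. \qed

\subsection{The proof of Lemma \ref{lem:lower}}\label{app:lower}
Let $Y:=\beta_GX$ and $d:=\dim Y<\infty$. We call a subset of $X$ \emph{good} if it is the cozero set
of a non-negative element of $C_G(X)$. Let $f=(f_1,\dots,f_m)$ be a partition of unity on $X$. We
have to refine the cover by the sets $\{f_i>0\}$ to a finite cozero cover of multiplicity
$\leq d+1$.

\medskip\noindent
\textbf{Step 1:} The cover has a locally finite refinement by good sets.

First, consider a group with a compatible right invariant metric whose unit ball is compact,
for instance a connected Lie group. For a map $u$ from one of its spaces to $[0,1]$, let
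\begin{equation}\label{eq:flat}
u^\flat(x):=\inf_g\big(u(gx)+|g|\big)=\min_{|g|\leq1}\big(u(gx)+|g|\big).
\end{equation}
This function is continuous, has the same zeros as $u$, and satisfies
$|u^\flat(gx)-u^\flat(x)|\leq|g|$. Applying this to the $G/M$-space $X/M$, we see that each
$M$-invariant cozero set of $X$ is good, for all $M\in\Nn$.

Fix $N\in\Nn$, equip $\RR^m$ with the maximum norm, and consider the continuous pseudometric
\[
\Delta(x,x'):=\min_{\nu\in N}\,\max_{\mu\in N}\,\|f(\mu x)-f(\mu\nu x')\|,
\]
which vanishes on pairs in the same $N$-orbit. Take a locally finite cover of $X$ by non-empty
$\Delta$-open sets $W_\alpha$ of diameter $<1/(3m)$. These are $N$-invariant cozero sets. Choose
$x_\alpha\in W_\alpha$, and $M_\alpha\in\Nn$ with $M_\alpha\subseteq N$ and
$\|f(\mu\nu x_\alpha)-f(\nu x_\alpha)\|<1/(3m)$ for all $\mu\in M_\alpha$ and $\nu\in N$. Then
$\|f(\mu x)-f(x)\|<1/m$ for all $x\in W_\alpha$ and $\mu\in M_\alpha$. At each point, some $f_i$ is at
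least $1/m$. Hence, the good sets
\[
\{x\in W_\alpha\,:\,\textstyle\min_{\mu\in M_\alpha}f_i(\mu x)>0\}
\]
form the desired refinement.

\medskip\noindent
\textbf{Step 2:} What remains is a special case of Pasynkov's subspace theorem \cite{Pas}. We
include a proof.

Write the refinement as $U_a=X\cap\{\varphi_a>0\}$, $a\in I$, with $0\leq\varphi_a\in C(Y)$. For the
non-empty finite sets $J\subseteq I$, we use (D4) and induction on $|J|$ to choose maps
$p_J\colon Y\to Y_J$ onto compact sets $Y_J\subseteq\ell^2$ of dimension $\leq d$, such that all
$\varphi_a$ with $a\in J$, and all $p_{J'}$ with $J'\subseteq J$, factor through $p_J$. By local
finiteness,
\[
\textstyle\Phi(x):=\Big(\prod_{a\in J}\varphi_a(x)\cdot\big(1,p_J(x)\big)\Big)_J
\]
defines a continuous map from $X$ to an $\ell^1$-sum of copies of $\RR\oplus\ell^2$. Let $E$ be its
image. The finite set $J(x):=\{a:x\in U_a\}$ depends only on $\Phi(x)$, and each $U_a$ is the
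preimage of an open subset of $E$.

The set $E_J:=\{\Phi(x):J(x)=J\}$ embeds into $Y_J$ by $\Phi(x)\mapsto p_J(x)$, because its finitely
many non-zero coordinates are continuous functions of $p_J(x)$. For each $j$, the set
$\bigcup_{|J|\leq j}E_J$ is closed in $E$, and each $E_J$ with $|J|=j$ is open in it. By (D1), we
obtain $\dim E\leq d$.

Assign to each $a$ an index $i$ with $U_a\subseteq\{f_i>0\}$, and unite the open sets $\Phi(U_a)$ with
the same index. This finite open cover of $E$ has a finite open refinement of multiplicity
$\leq d+1$, whose preimage under $\Phi$ is the required cover of $X$. \qed

\begin{thebibliography}{99}

\bibitem{Ant} N.~Antonyan, Equivariant embeddings and compactifications of free $G$-spaces,
\emph{Int. J. Math. Math. Sci.} 2003, no.~1, 1--14.

\bibitem{BLR} A.~Bartels, W.~L\"uck, H.~Reich, Equivariant covers for hyperbolic groups,
\emph{Geom. Topol.} 12 (2008), 1799--1882.

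\bibitem{Cha} M.~G.~Charalambous, \emph{Dimension Theory: A Selection of Theorems and
Counterexamples}, Springer, 2019.

\bibitem{CK} V.~A.~Chatyrko, K.~L.~Kozlov, The maximal $G$-compactifications of $G$-spaces with
special actions, \emph{Proc. Ninth Prague Topological Symposium (2001)}, 15--21.

\bibitem{Chi} A.~Chirvasitu, Equivariant compactifications, trivial embeddability and finite
type, arXiv:2606.07913.

\bibitem{vD} E.~K.~van Douwen, $\beta X$ and fixed-point free maps, \emph{Topology Appl.} 51
(1993), 191--195.

\bibitem{DRS} A.~N.~Dranishnikov, D.~Repov\v{s}, E.~V.~\v{S}\v{c}epin, Dimension of products with
continua, \emph{Topology Proc.} 18 (1993), 57--73.

\bibitem{Eng1} R.~Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{Eng2} R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{EFR} U.~Enstad, G.~Favre, S.~Raum, Free actions of polynomial growth Lie groups and
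classifiable $C^*$-algebras, arXiv:2307.15013.

\bibitem{Han} M.~Hanusch, Invariant connections in loop quantum gravity,
\emph{Commun. Math. Phys.} 343 (2016), 1--38.

\bibitem{HM} K.~H.~Hofmann, S.~A.~Morris, \emph{The Lie Theory of Connected Pro-Lie Groups},
European Mathematical Society, 2007.

\bibitem{KR} D.~Kasprowski, H.~R\"uping, Long and thin covers for flow spaces, arXiv:1502.05001.

\bibitem{Kol} A.~Kolmogoroff, \"Uber offene Abbildungen, \emph{Ann. of Math.} 38 (1937), 36--38.

\bibitem{M07} M.~Megrelishvili, Topological transformation groups: selected topics, in:
\emph{Open Problems in Topology II} (E.~Pearl, ed.), Elsevier, 2007.

\bibitem{M22} M.~Megrelishvili, Maximal equivariant compactifications, arXiv:2201.13426.

\bibitem{M26} M.~Megrelishvili, \emph{Topological Group Actions and Banach Representations},
book draft, December 2026, arXiv:2612.48855.

\bibitem{MZ} D.~Montgomery, L.~Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

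\bibitem{Mor} K.~Morita, On the dimension of product spaces, \emph{Amer. J. Math.} 75 (1953),
205--223.

\bibitem{Pal} R.~S.~Palais, The classification of $G$-spaces, \emph{Mem. Amer. Math. Soc.} 36 (1960).

\bibitem{Pas} B.~A.~Pasynkov, On the monotonicity of dimension, \emph{Dokl. Akad. Nauk SSSR}
267 (1982).

\bibitem{dV} J.~de Vries, On the existence of $G$-compactifications, \emph{Bull. Acad. Polon.
Sci. S\'er. Sci. Math. Astronom. Phys.} 26 (1978), 275--280.

\bibitem{Whi} H.~Whitney, Regular families of curves, \emph{Ann. of Math.} 34 (1933), 244--270.

\end{thebibliography}
\end{document}
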